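\documentclass{amsart}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ms}[1]{\{#1\}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\note}{\par\medskip\noindent\textbf{Note:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Rank One Criterion for KP Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Kasman showed that an operator can take the place of the
shift in Sato's construction of KP tau-functions exactly when one of
its off-diagonal blocks has rank at most one. We give a short proof of
both implications by reading the Hirota Bilinear Difference Equation
(HBDE) as the statement that three points of a plane are collinear. If
the block has rank at most one, a single matrix multiplication puts the
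points on a line. If the block has a non-zero $2\times2$ minor, a
coordinate point of the Grassmannian puts them, to lowest order, on a
parabola.
\end{abstract}

\maketitle

\section{Introduction}

In Sato's theory \cite{Sato,SW}, the powers of the shift operator move a
point through an infinite dimensional Grassmannian, and one Pl\"ucker
coordinate of the moving point is a tau-function of the KP hierarchy.
Gekhtman and Kasman asked which other operators $S$ have this effect.
Their answer \cite[Theorem~3.5]{GK} is that a single block of $S$ must
have rank at most one, and that nothing more is required. The purpose of
this note is to give a simpler proof of that theorem.

The rest of this introduction fixes the definitions and describes the
earlier proofs. In Section~\ref{sec:HBDE} we rewrite the HBDE as a
condition on three points. The two implications are proved in
Section~\ref{sec:gen}, where they are combined as
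Theorem~\ref{thm:main}. Section~\ref{sec:appl} draws a further
consequence from the proof of necessity.

\subsection{The KP Hierarchy}

Let $\bt=(t_1,t_2,\ldots)$, and give $t_i$ the weight $i$. We write
$$
[a]=\left(a,\frac{a^2}{2},\frac{a^3}{3},\ldots\right),
\qquad \ms{a}=-[-a].
$$
A \textit{KP tau-function} is a formal power series $\tau(\bt)$ that
satisfies the bilinear identity
$$
\Res_{z}\ e^{\sum_i (t_i-t_i')z^i}\,
\tau(\bt-[z^{-1}])\,\tau(\bt'+[z^{-1}])=0 .
$$
As in \cite{GK}, the zero series is allowed. Given parameters
$\lambda_1,\ldots,\lambda_4$, put
$$
\tau_{ij}=\tau(\bt+\ms{\lambda_i}+\ms{\lambda_j}).
$$
The only result from soliton theory that we use is the following
standard one, on which the proof in \cite{GK} also rests. It involves
neither $S$ nor the Grassmannian.

\begin{theorem}[\cite{TT}; see also {\cite[Theorem~1]{Shigyo}}]
\label{thm:HBDE}
A formal power series $\tau$ is a KP tau-function if and only if the
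HBDE
\begin{equation}\label{HBDE}
\begin{split}
(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)\,\tau_{12}\tau_{34}
&-(\lambda_3-\lambda_1)(\lambda_4-\lambda_2)\,\tau_{13}\tau_{24}\\
&+(\lambda_4-\lambda_1)(\lambda_3-\lambda_2)\,\tau_{14}\tau_{23}=0
\end{split}
\end{equation}
holds identically in $\bt$ and $\lambda_1,\ldots,\lambda_4$.
\end{theorem}

\noindent
(In \cite{Shigyo} the shifts are $+[\alpha_i]$. To obtain \eqref{HBDE},
replace $\bt$ by $\bt-\sum_i[\alpha_i]$ and put $\alpha_i=-\lambda_i$.)

\subsection{The Grassmann Cone and its Flows}

We work under the standing assumptions of \cite{GK}. Let $H$ be a
Hilbert space with orthonormal basis $\{e_n\}_{n\in\Z}$, and let
$H_{\geq n}$ be the closed span of $e_n,e_{n+1},\ldots$. Then
$H=H_-\oplus H_+$, where $H_+=H_{\geq0}$ and $H_-$ is the closed span of
the $e_n$ with $n<0$. The \textit{Grassmann cone} $\Gamma$ consists of
the wedges
$$
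\omega=v_0\wedge v_1\wedge v_2\wedge\cdots,\qquad
v_n\in H,\qquad v_n-e_n\in H_{\geq n+1}\ \text{ for all large } n.
$$
The operator $S:H\to H$ is bounded and \textit{almost lower triangular},
that is, $Se_n\in H_{\geq n+1}$ for all large $n$. Its block mapping
$H_-$ to $H_+$ is denoted by $S_{+-}$. Finite dimensional Grassmannians
are included, since a finite matrix may be extended by zero.

Put $E(\bt)=\exp\sum_{i\geq1}t_iS^i$, and let $\tau^S_\omega(\bt)$ be
the coefficient of $e_0\wedge e_1\wedge\cdots$ in
$$
E(\bt)v_0\wedge E(\bt)v_1\wedge E(\bt)v_2\wedge\cdots .
$$
The operator $S$ is called a \textit{KP generator} if $\tau^S_\omega$ is
a KP tau-function for every $\omega\in\Gamma$. The statement to be
proved is that this is equivalent to the \textit{rank one condition}
\begin{equation}\label{rk1}
\rank S_{+-}\leq1 .
\end{equation}

\subsection{Earlier Proofs}

In \cite{GK}, the sufficiency of \eqref{rk1} is obtained by constructing
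a linear map between Grassmann cones, using a partial fraction
expansion, Vandermonde matrices and the duality of Grassmannians. For
necessity, $S$ is brought to a triangular and echelon form and a
one-parameter family of points is constructed. Two of the $\lambda_i$
are then tuned to zeros of the shifted tau-function, and the parameter
is sent to infinity. We know of no other proof of necessity.

For finite matrices, the same authors had already given a shorter proof
of sufficiency \cite[Theorem~2.1]{TMP}, and it is the closest precedent
for ours. It uses a change of basis to isolate a matrix of rank at most
one. It then appeals to an identity from the proof of
\cite[Lemma~2.2]{KG}, which is established by expanding a perturbed
determinant, applying the resolvent identity and recognizing a
Bezoutian. Other treatments of sufficiency for finite matrices include
that of Balogh, Fonseca and Harnad \cite{BFH}, who consider a larger
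family of determinants, and that of Dimakis and M\"uller-Hoissen
\cite{DMH}, who use matrix Riccati equations.

We take from \cite{TMP} the idea of isolating a matrix of rank at most
one. Indeed, when $\lambda_4=0$ our matrix $R$ is the one used there, up
to an invertible factor. Here its rank is read off from a Schur
complement, with no change of basis, and the Bezoutian identity is
replaced by the single product \eqref{product}.

Our proof of necessity needs no normal form and no limit. It tests
\eqref{HBDE} at one coordinate point, where $\tau^S_\omega$ begins with
a non-zero multiple of $t_1^2$. Points of this kind appear in
\cite[Section~4.4]{GK}, where singularities are studied once \eqref{rk1}
is known to hold. The choice is suggested by the classical fact that the
lowest weight part of a tau-function is a multiple of a Schur polynomial
(cf.\ \cite[Section~8]{SW}), which $t_1^2$ is not. The proof does not
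use that fact.

\section{The HBDE as a Collinearity Condition}\label{sec:HBDE}

Put $\mu_i=\lambda_i-\lambda_4$, so that $\mu_4=0$. For
$\{i,j,k\}=\{1,2,3\}$ define
$$
x_k=\mu_i\mu_j,\qquad y_k=\tau_{k4}\,\tau_{ij}.
$$
Then $x_2-x_1=\mu_3(\mu_1-\mu_2)=(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)$.
In the same way, $x_3-x_1$ and $x_3-x_2$ are the other two products of
differences in \eqref{HBDE}. The left side of \eqref{HBDE} is therefore
\begin{equation}\label{collinear}
(x_2-x_1)y_3-(x_3-x_1)y_2+(x_3-x_2)y_1=
\det\begin{pmatrix}1&x_1&y_1\\ 1&x_2&y_2\\ 1&x_3&y_3\end{pmatrix}.
\end{equation}
In other words, \textit{the HBDE says that the three points $(x_k,y_k)$
are collinear}. Below, $\sigma_1,\sigma_2,\sigma_3$ denote the
elementary symmetric functions of $\mu_1,\mu_2,\mu_3$.

\section{KP Generators}\label{sec:gen}

\subsection{Preliminaries}

Given $\omega\in\Gamma$, choose any $N\geq1$ such that $Se_n$ and
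$v_n-e_n$ lie in $H_{\geq n+1}$ for all $n\geq N$. Let $P:H\to\C^N$
record the coordinates along $e_0,\ldots,e_{N-1}$, and let $W$ be the
matrix with columns $E(\bt)v_0,\ldots,E(\bt)v_{N-1}$. For $n\geq N$, the
vector $E(\bt)v_n$ is $e_n$ plus terms in $H_{\geq n+1}$. The infinite
determinant defining $\tau=\tau^S_\omega$ is thus block triangular with
a unitriangular tail, and it reduces to an $N\times N$ determinant:
\begin{equation}\label{finite}
\tau=\det(PW),\qquad
\tau_{ij}=\det\bigl(P(I+\lambda_iS)(I+\lambda_jS)W\bigr).
\end{equation}
The second formula holds because $E(\bt+\ms{a})=(I+aS)E(\bt)$, by the
series for $\log(I+aS)$. Ranks and inverses of matrices of power series
are taken over the fraction field of the integral domain
$\C[[\bt,\lambda_1,\ldots,\lambda_4]]$.

\subsection{The Rank One Condition}

We begin with the case in which the three points lie on a line.

\begin{lemma}\label{lem:line}
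If $\rank S_{+-}\leq1$, then $\tau=\tau^S_\omega$ satisfies \eqref{HBDE}
for every $\omega\in\Gamma$.
\end{lemma}

\begin{proof}
We may assume $\tau\neq0$. Put $T=I+\lambda_4S$, and define $N\times N$
matrices $A$, $B$, $C$ by
\begin{equation}\label{ABC}
\begin{pmatrix}A&B\\ B&C\end{pmatrix}
=\begin{pmatrix}PT\\ PS\end{pmatrix}\begin{pmatrix}TW&SW\end{pmatrix}.
\end{equation}
Since $I+\lambda_iS=T+\mu_iS$, formula \eqref{finite} becomes
$$
\tau_{ij}=\det\bigl(A+(\mu_i+\mu_j)B+\mu_i\mu_jC\bigr),
\qquad\text{and so}\qquad \tau_{k4}=\det(A+\mu_kB).
$$
The matrix $A$ is invertible, because $\det A$ reduces to $\tau$ at
$\lambda_4=0$.

On $\ker P=H_-\oplus H_{\geq N}$ the map $PS$ has rank at most one, as
it kills $H_{\geq N}$ and equals $PS_{+-}$ on $H_-$. Hence the rows of
$P$ and $PS$, and with them the rows of $PT$, are combinations of $N+1$
linear functionals. The matrix \eqref{ABC} therefore has rank at most
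$N+1$, and its Schur complement
$$
R=C-BA^{-1}B
$$
has rank at most one.

For $\{i,j,k\}=\{1,2,3\}$ we have $\mu_k(\mu_i+\mu_j)=\sigma_2-x_k$, so
multiplying out gives
\begin{equation}\label{product}
(A+\mu_kB)\,A^{-1}\bigl(A+(\mu_i+\mu_j)B+\mu_i\mu_jC\bigr)=Q+x_kR,
\end{equation}
where $Q=A+\sigma_1B+\sigma_2BA^{-1}B+\sigma_3BA^{-1}C$ does not depend
on $k$. Taking determinants,
$$
y_k=\det A\cdot\det(Q+x_kR).
$$
In a suitable basis $R$ has at most one non-zero column, so
$\det(Q+xR)$ has degree at most one in $x$. The points $(x_k,y_k)$ are
thus collinear, and \eqref{collinear} vanishes.
\end{proof}

When the rank is larger, a parabola takes the place of the line.

\begin{lemma}\label{lem:parabola}
If $\rank S_{+-}\geq2$, then there is an $\omega\in\Gamma$ for which
$\tau=\tau^S_\omega$ does not satisfy \eqref{HBDE}.
\end{lemma}

\begin{proof}
The matrix of $S_{+-}$ has a non-zero $2\times2$ minor $d$, say in the
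rows $0\leq p<q$ and the columns $r<s<0$. Define $\omega$ by
\begin{equation}\label{point}
v_p=e_r,\qquad v_q=e_s,\qquad v_n=e_n\quad(n\neq p,q).
\end{equation}
Here $N>q$ and $Pe_r=Pe_s=0$. Up to terms of higher weight, the columns
$p$ and $q$ of $PW$ are therefore $t_1PSe_r$ and $t_1PSe_s$, and every
other column $n$ is the unit vector $Pe_n$. Hence
\begin{equation}\label{leading}
\tau=d\,t_1^2+(\text{terms of weight at least }3).
\end{equation}

Now set $\bt=0$ and $\lambda_4=0$. By \eqref{leading},
$\tau_{ij}=d(\lambda_i+\lambda_j)^2$ up to terms of degree at least $3$
in the $\lambda$'s. So, up to terms of degree at least $5$,
$$
y_k=d^2\lambda_k^2(\lambda_i+\lambda_j)^2=d^2(\sigma_2-x_k)^2 .
$$
The part of degree $6$ in \eqref{collinear} is then $d^2$ times a
Vandermonde determinant,
$$
d^2(x_2-x_1)(x_3-x_1)(x_3-x_2).
$$
This is not zero, since $x_1=\lambda_2\lambda_3$,
$x_2=\lambda_1\lambda_3$ and $x_3=\lambda_1\lambda_2$ are distinct.
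\end{proof}

Together with Theorem~\ref{thm:HBDE}, the two lemmas prove the theorem
of Gekhtman and Kasman.

\begin{theorem}\label{thm:main}
The series $\tau^S_\omega(\bt)$ is a KP tau-function for every
$\omega\in\Gamma$ if and only if $\rank S_{+-}\leq1$.
\end{theorem}

\note The theorem is unaffected if $\Gamma$ is described by the
Pl\"ucker relations instead of by normalized vectors $v_n$. Suppose that
$\omega=\sum\pi_Ie_I$, with $e_I=e_{i_0}\wedge e_{i_1}\wedge\cdots$ and
$i_0<i_1<\cdots$, satisfies these relations. Let $\omega_m$ be the sum
of the terms with $i_0\geq-m$ and $i_j=j$ for all $j\geq m$. Then
$\omega_m$ is a decomposable $m$-vector wedged with
$e_m\wedge e_{m+1}\wedge\cdots$, so Lemma~\ref{lem:line} applies to it.
Each coefficient of \eqref{HBDE} involves only finitely many
coefficients of $\tau$. The equation therefore passes to
$\tau^S_\omega=\lim_m\tau^S_{\omega_m}$ whenever this limit exists
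coefficientwise. The point used in Lemma~\ref{lem:parabola} is some
$\pm e_I$, which belongs to the cone in either description.

\section{An Application}\label{sec:appl}

The expansion \eqref{leading} shows that a failure of \eqref{rk1} is
already detected by the first equation of the hierarchy at a single
time. Recall that, in Hirota's notation, this equation is
\begin{equation}\label{KP}
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0 .
\end{equation}

\begin{corollary}
The operator $S$ is a KP generator if and only if $\tau^S_\omega$
satisfies \eqref{KP} at $\bt=0$ for each of the coordinate points
\eqref{point} with $r<s<0\leq p<q$.
\end{corollary}

\begin{proof}
The derivation of \eqref{leading} is valid whether or not the minor $d$
vanishes. It gives $\tau(\bt)\tau(-\bt)=d^2t_1^4$ up to terms of weight
at least $5$. At $\bt=0$, the left side of \eqref{KP} is the value at
the origin of
$(\partial_1^4+3\partial_2^2-4\partial_1\partial_3)\,[\tau(\bt)\tau(-\bt)]$,
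which is $24d^2$. The stated condition thus says that every $2\times2$
minor of $S_{+-}$ vanishes, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}

The number one in \eqref{rk1} has an elementary explanation. The HBDE
asks three points to lie on a line. By \eqref{product}, they lie on the
graph of $x\mapsto\det A\cdot\det(Q+xR)$, whose degree is at most
$\rank R$.

The longer argument of \cite{GK} yields more than
Theorem~\ref{thm:main}. It also factors the passage from $\omega$ to the
shifted tau-functions into geometric operations on subspaces. We have
not reproduced that factorization, which the theorem does not require.

\end{document}
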